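\documentclass[a4paper,12pt,reqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}

\title{Persistence and extinction for the periodic\\ road-field model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a Fisher-KPP population in a half-plane bordered by a line of fast diffusion, with a reaction term that is periodic along the line. Affili proved that the sign of a generalised principal eigenvalue decides between extinction and convergence to a unique positive steady state, and that this sign is the same as without the line. We give a short proof of both theorems, including the critical case. One explicit barrier yields the existence, uniqueness and attractiveness of the steady state, as well as uniform extinction. The linear theory is reduced to a family of trigonometric subsolutions and one minimisation problem.
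\end{abstract}

\section{Setting and main results}

Roads and rivers can carry a species much faster than it moves by itself. The road-field model of Berestycki, Roquejoffre and Rossi \cite{brr} describes this by coupling a diffusion equation on a line, the road, with a Fisher-KPP equation in a half-plane, the field. When good and bad habitats alternate along the road, survival is not guaranteed. When does the species survive, and does the road change the answer?

Affili \cite{affili} settled both questions for periodic media. The purpose of this paper is to prove her two theorems by a much shorter argument.

\subsection{The model}

Let $\Omega:=\R\times(0,+\infty)$ and let $D,d,\mu,\nu$ be positive constants. The densities $u(t,x)$ on the road and $v(t,x,y)$ in the field solve
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\partial_t u-Du''=\nu v|_{y=0}-\mu u, & x\in\R,\\
\partial_t v-d\Delta v=f(x,v), & (x,y)\in\Omega,\\
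-d\,\partial_y v|_{y=0}=\mu u-\nu v|_{y=0}, & x\in\R.
\end{array}
\right.
\end{equation}
The function $f:\R\times[0,+\infty)\to\R$ is $\mathcal C^1$ in $x$, locally in $v$, and locally Lipschitz in $v$, uniformly in $x$. As in \cite{affili}, we suppose that for some $\ell,M>0$
\begin{gather}
f(x,0)=0,\qquad f(x+\ell,v)=f(x,v),\qquad f(x,v)<0\ \text{ if } v>M,\label{hyp}\\
g(x,v):=f(x,v)/v\quad\text{is strictly decreasing in } v>0.\label{kpp}
\end{gather}
Thus $g(x,v)$ increases, as $v\searrow0$, to the bounded function $a(x):=f_v(x,0)$.

Solutions, stationary or not, are always nonnegative and bounded, and they are classical for $t>0$. Like \cite{affili}, we take for granted the standard fact that every nonnegative, bounded, continuous datum gives rise to a global solution; see \cite[Proposition 3.1]{brr} and \cite[Proposition 3.3]{zhang}. (Solving in turn the scalar problems for $v$ and for $u$ is a contraction in the sup norm for short times, and it preserves the bounds $0\leq v\leq K$, $0\leq \mu u\leq \nu K$ if $K>M$.) We work with continuous data. A solution with a merely bounded datum is covered by restarting it at a small positive time.

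\begin{definition}
We speak of \emph{extinction} if every solution tends to $(0,0)$ uniformly as $t\to+\infty$. We speak of \emph{persistence} if every solution with nonzero datum tends locally uniformly to a positive stationary solution.
\end{definition}

\subsection{State of the art}

Without the road, the problem was solved by Berestycki, Hamel and Roques \cite[Theorem 2.6]{bhr}. Let $\lambda_p$ be the periodic principal eigenvalue of $-d\Delta-a(x)$. Then the equation $\partial_tv-d\Delta v=f(x,v)$ in $\R^2$ exhibits persistence if $\lambda_p<0$ and extinction if $\lambda_p\geq0$.

With the road, persistence was proved in \cite{brr} for homogeneous media and in \cite{gmz} for periodic exchange rates. For heterogeneous fields, Berestycki, Ducasse and Rossi \cite{bdr1} introduced the generalised principal eigenvalue $\lambda_1(\Omega)$. It is the supremum of the numbers $\lambda$ for which some nonzero, nonnegative pair $(U,V)\in W^{2,3}_{loc}(\R)\times W^{2,3}_{loc}(\overline\Omega)$ satisfies\footnote{In the display of \cite{affili} that defines the field operator, the term $f_v(x,0)$ carries a minus sign. This is a misprint: the proofs there use the sign in \eqref{eig}, as does \cite{bdr2}.}
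\begin{equation}\label{eig}
\left\{
\begin{array}{ll}
-DU''\geq\nu V|_{y=0}-\mu U+\lambda U, & x\in\R,\\
-d\Delta V\geq(a(x)+\lambda)V, & (x,y)\in\Omega,\\
-d\,\partial_yV|_{y=0}\geq\mu U-\nu V|_{y=0}, & x\in\R.
\end{array}
\right.
\end{equation}
In \cite{bdr2} they showed that its sign governs survival in a bounded niche, and that it is nonnegative whenever the eigenvalue without the road is.

The periodic case is the subject of \cite{affili}. The proof there approximates $\lambda_1(\Omega)$ by eigenvalues on half-balls and on strips, using a Harnack inequality for the system. It then bounds steady states from below by sliding, and proves two Liouville theorems by passing to the limit in translated solutions, with separate cases according to where the contact occurs. Zhang \cite[Theorem 3.4]{zhang} later used a similar Liouville argument when $a>0$ and $f(\cdot,1)\equiv0$, in a study of spreading speeds.

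\subsection{Main results}

The following are Theorems 1.3 and 1.4 of \cite{affili}.

\begin{theorem}\label{thm:char}
Let $f$ satisfy \eqref{hyp} and \eqref{kpp}.
\begin{enumerate}
\item If $\lambda_1(\Omega)\geq0$, there is extinction for \eqref{sys}.
\item If $\lambda_1(\Omega)<0$, there is persistence for \eqref{sys}. The positive stationary solution is unique and $\ell$-periodic in $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sign}
Under the same hypotheses, $\lambda_1(\Omega)<0$ if and only if $\lambda_p<0$.
\end{theorem}

Together with the result of \cite{bhr}, they show that the species survives with the road exactly when it survives without it.

Our main step is Lemma \ref{lem:key}: every solution eventually lies below any given uniformly positive, bounded supersolution, up to a uniformly small error. By \eqref{kpp}, multiplying a supersolution by $k>1$ makes it strict in the field. It does not become strict on the road, where the equation is linear. Adding a small multiple of one explicit pair transfers part of the gain to the road, after which $k$ can be lowered at a constant rate. This replaces both Liouville theorems and the compactness arguments behind them.

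Apart from the solvability of the Cauchy problem, we use only textbook facts: the principal eigenfunction of a periodic Sturm--Liouville operator, the scalar strong maximum principle with Hopf's lemma, and regularity for one linear Robin problem. None of the results recalled in the previous subsection is needed.

Several ingredients have known origins. Lemma \ref{lem:key} is a road-field version of the contraction of the part metric, used for scalar KPP equations by Kong and Shen \cite[Proposition 3.4]{ks}, and its slowly moving barrier is in the spirit of Fife and McLeod \cite{fm}. The first-contact proof of Lemma \ref{lem:comp} and the use of compactly supported subsolutions follow \cite{brr}. The energy in Lemma \ref{lem:super} comes from the quadratic form of \cite[Proposition 4.5]{bdr1} by the classical ground state substitution, and deriving a positive supersolution from a nonnegative form is the Allegretto--Piepenbrink principle. What we add is the correction term in Lemma \ref{lem:key} and the two constructions of Section \ref{s:test}, which make this approach work for the coupled system.

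\subsection{Organisation of the paper}

Section \ref{s:test} constructs test functions for each sign of $\lambda_p$. Theorem \ref{thm:sign} follows from them in Section \ref{s:order}. Section \ref{s:time} uses the same functions to prove Theorem \ref{thm:char}.

\section{Principal eigenvalues and test functions}\label{s:test}

From now on we replace $u$ by $\mu u/\nu$, and $U$ by $\mu U/\nu$ in \eqref{eig}. The system becomes
\begin{equation}\label{S}
\left\{
\begin{array}{ll}
\partial_t u-Du''=\mu(v|_{y=0}-u), & x\in\R,\\
\partial_t v-d\Delta v=f(x,v), & (x,y)\in\Omega,\\
-d\,\partial_y v|_{y=0}=\nu(u-v|_{y=0}), & x\in\R,
\end{array}
\right.
\end{equation}
and the exchange terms in \eqref{eig} change in the same way. We regard a pair $z=(u,v)$ as one function on the disjoint union $\Sigma$ of $\R$ and $\overline\Omega$. Inequalities between pairs are thus componentwise, and a number $K$ stands for the pair $(K,K)$.

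\subsection{The periodic eigenvalue}

Let $\T:=\R/\ell\Z$. For $q\in L^\infty(\T)$, the minimum
\begin{equation}\label{ray}
\lambda(q):=\min\left\{\int_\T \big(d|\psi'|^2-q\psi^2\big)\ :\ \psi\in H^1(\T),\ \int_\T\psi^2=1\right\}
\end{equation}
is attained at a positive function $\psi\in W^{2,\infty}(\T)$, which solves $d\psi''+q\psi+\lambda(q)\psi=0$. Since $a$ does not depend on $y$, we have $\lambda_p=\lambda(a)$.

\subsection{Compactly supported test functions when $\lambda_p<0$}

\begin{lemma}\label{lem:sub}
Suppose that $\lambda_p<0$. There are $s,\gamma,m_0>0$ and a family of continuous, compactly supported pairs $W=(\phi,w)$, with $0\leq W\leq1$, such that:
\begin{enumerate}
\item[(i)] each component is $\mathcal C^2$ where it is positive, and
\[
\begin{array}{ll}
-D\phi''+\gamma\phi\leq\mu(w|_{y=0}-\phi) & \text{where }\phi>0,\\
-d\Delta w+\gamma w\leq g(x,s)\,w & \text{where }w>0,\\
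-d\,\partial_yw\leq-\nu w & \text{where }w>0\text{ and }y=0;
\end{array}
\]
\item[(ii)] at each point of $\Sigma$, some $W$ of the family is at least $m_0$;
\item[(iii)] each point of $\Omega$ lies in an open rectangle $Q\subset\Omega$ such that, for some $W$ of the family, $Q=\{w>0\}$ and $w\in\mathcal C^2(\overline Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert the minimiser for $a$ into \eqref{ray} with $q:=g(\cdot,s)$. By dominated convergence, $\lambda(q)<0$ for small $s>0$. Fix such an $s$, write $\lambda(q)=-2\gamma$, and let $\psi$ be the positive eigenfunction for $q$ with $\max\psi=1$. It is $\mathcal C^2$, since $q$ is continuous. Choose $\eps>0$ such that $d\eps^2(1+\psi^{-4})\leq\gamma$, and set
\[
X(x):=\int_0^x\psi^{-2},\qquad \beta_0:=\arctan\frac{\nu}{d\eps},\qquad \rho:=\frac{\mu}{\mu+\gamma+D\|q\|_\infty/d}.
\]
For $\alpha\in\R$ and $\beta\geq\beta_0$, define
\[
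\xi(x):=\psi(x)\cos(\eps X(x)-\alpha),\qquad w(x,y):=\xi(x)\cos(\eps y-\beta)
\]
at the points of $\overline\Omega$ where $|\eps X(x)-\alpha|<\pi/2$ and $|\eps y-\beta|<\pi/2$. Put $w:=0$ elsewhere, and $\phi:=\rho\, w|_{y=0}$.

The identity $(\psi h)''=\psi''h+(\psi^2h')'/\psi$ gives
\[
d\xi''+q\xi=(2\gamma-d\eps^2\psi^{-4})\,\xi .
\]
Hence $d\Delta w+qw\geq\gamma w$ where $w>0$. It also follows that $-d\phi''\leq\|q\|_\infty\phi$ where $\phi>0$, which yields the first inequality of (i) by the choice of $\rho$. If $w(x,0)>0$, then $\beta_0\leq\beta<\pi/2$, and at $(x,0)$
\[
-d\,\partial_yw+\nu w=\xi\,(\nu\cos\beta-d\eps\sin\beta)\leq0 .
\]
This proves (i).

Given $(x,y)\in\overline\Omega$, take $\alpha=\eps X(x)$ and $\beta=\max\{\beta_0,\eps y\}$. Then $w(x,y)\geq\cos\beta_0\,\min\psi$, so (ii) holds with $m_0:=\rho\cos\beta_0\,\min\psi$. For (iii), take instead $\beta=\max\{\pi/2,\eps y\}$.
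\end{proof}

\subsection{A uniformly positive test function when $\lambda_p\geq0$}

\begin{lemma}\label{lem:super}
Suppose that $\lambda_p\geq0$. Then \eqref{eig} holds with $\lambda=0$ for some pair $(U,V)\in W^{2,\infty}_{loc}(\R)\times W^{2,\infty}_{loc}(\overline\Omega)$ that lies between two positive constants.
\end{lemma}

\begin{proof}
Let $\psi>0$ be the eigenfunction for $a$. We look for $V$ in the form $\psi h$. Let $\sigma\geq0$ be the infimum of
\[
E(U,h):=\frac{\nu D}{\mu}\int_\T|U'|^2+\nu\int_\T\big(U-\psi h|_{y=0}\big)^2+d\int_{\T\times(0,+\infty)}\psi^2|\nabla h|^2
\]
over $U\in H^1(\T)$ with $\int_\T U^2=1$ and $h\in H^1_{loc}(\T\times[0,+\infty))$. Along a minimising sequence, $U$ is bounded in $H^1(\T)$, while $\nabla h$ and $h|_{y=0}$ are bounded in $L^2$. So $h$ is bounded in $H^1(\T\times(0,R))$ for each $R$. As $H^1(\T)$ embeds compactly in $L^2(\T)$, weak lower semicontinuity provides a minimiser. Every minimiser satisfies
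\begin{equation}\label{EL}
-DU''=\mu\big(\psi h|_{y=0}-U\big)+\frac{\mu\sigma}{\nu}\,U .
\end{equation}

Taking absolute values does not increase $E$, so we may assume $U,h\geq0$. Then $U\in H^2(\T)$ and $-DU''+\mu U\geq0$, whence $U>0$. Truncating $h$ at the levels $\min(U/\psi)$ and $\max(U/\psi)$ does not increase $E$ either. We may therefore assume that $h$ lies between these two positive numbers.

Varying $h$, we find that it is a weak solution of
\[
\operatorname{div}(\psi^2\nabla h)=0\quad\text{in }\Omega,\qquad -d\,\partial_yh|_{y=0}=\nu\big(U/\psi-h|_{y=0}\big).
\]
Since $\psi\in\mathcal C^{1,1}$ and $U/\psi\in\mathcal C^{1,1/2}$, the regularity theory for the Robin problem gives $h\in\mathcal C^2(\overline\Omega)$; see \cite[Section 6.7]{gt}. Thus $V:=\psi h$ belongs to $W^{2,\infty}_{loc}(\overline\Omega)$ and satisfies
\[
-d\Delta V=(a+\lambda_p)V\geq aV,\qquad -d\,\partial_yV|_{y=0}=\nu(U-V|_{y=0}).
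\]
The remaining inequality follows from \eqref{EL}, which also shows that $U\in\mathcal C^2$.
\end{proof}

\section{Ordering of the eigenvalues}\label{s:order}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
If $\lambda_p\geq0$, then $\lambda_1(\Omega)\geq0$ by Lemma \ref{lem:super}.

Let $\lambda_p<0$, and let $(U,V)$ be a nonzero, nonnegative pair satisfying \eqref{eig} for some $\lambda$. The third inequality shows that $V\not\equiv0$. By Lemma \ref{lem:sub}(iii), we can choose $w$ and $Q$ with $\int_QVw>0$. Since $g(\cdot,s)\leq a$, Green's formula gives
\[
(\gamma+\lambda)\int_QVw\leq d\int_Q(V\Delta w-w\Delta V)=d\int_{\partial Q}V\,\partial_nw\leq0,
\]
where $n$ is the outer normal. Hence $\lambda\leq-\gamma$, and $\lambda_1(\Omega)\leq-\gamma<0$.
\end{proof}

\section{Large time behaviour}\label{s:time}

Sub- and supersolutions of \eqref{S} are nonnegative, bounded, continuous pairs. A \emph{supersolution} is $\mathcal C^1$ for $t>0$ and satisfies \eqref{S} with $\geq$ in place of $=$. For a \emph{subsolution} $(u,v)$ we ask for $\mathcal C^1$ regularity and the opposite inequalities only where the relevant component is positive: the first inequality where $u>0$, the other two where $v>0$. Second derivatives in space are taken in the sense of distributions at each fixed time.

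We start with the comparison principle, in a form that also measures the influence of distant data. It involves the weight
\[
H=(H_1,H_2):=\big(2+x^2,\ 1+x^2+(y-1)^2\big)\geq1 .
\]

\begin{lemma}\label{lem:comp}
For each $K>0$ there is $C>0$ with the following property. If $\underline z$ is a subsolution and $\overline z$ a supersolution on $[0,T]$, both bounded by $K$, and $\eta\geq0$, then
\[
\underline z(0)\leq\overline z(0)+\eta H\quad\Longrightarrow\quad \underline z(t)\leq\overline z(t)+\eta e^{Ct}H\quad\text{for }0\leq t\leq T.
\]
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $f(x,\cdot)$ on $[0,K]$, and let $C:=L+5d+3D$. Fix $\eta'>\eta$, and set $b(t):=\eta'e^{Ct}$ and $\zeta=(\zeta_1,\zeta_2):=\overline z-\underline z+bH$. It suffices to prove that $\zeta>0$.

This holds at $t=0$, and at all times outside a fixed compact subset of $\Sigma$. If it fails, there is a first time $t_0>0$ at which $\zeta$ vanishes at some point $P\in\Sigma$. Then $\zeta(t_0)\geq0$ and $\partial_t\zeta(t_0,P)\leq0$. Also $\underline z(t_0,P)>0$, so the subsolution inequalities are available near $(t_0,P)$. As $H_1=H_2|_{y=0}$, we have one of the following there:
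\[
\begin{array}{ll}
D\zeta_1''\leq\partial_t\zeta_1+\mu(\zeta_1-\zeta_2|_{y=0})-b\,(CH_1-2D) & \text{if }P\in\R,\\[2pt]
d\Delta\zeta_2\leq\partial_t\zeta_2+L|\zeta_2-bH_2|-b\,(CH_2-4d) & \text{if }P\in\Omega,\\[2pt]
d\,\partial_y\zeta_2|_{y=0}\leq\nu(\zeta_2|_{y=0}-\zeta_1)-2db & \text{if }P\in\partial\Omega.
\end{array}
\]
In each case the right-hand side is continuous, and negative at $(t_0,P)$. So $\zeta(t_0)$ is strictly concave near $P$, or strictly superharmonic near $P$, or has negative inward derivative at $P$. None of these is possible at a minimum.
\end{proof}

The case $\eta=0$ is the usual comparison principle. In particular, a solution is determined by its datum $z_0$, and we denote it by $S_tz_0$. Since constants $K>M$ are supersolutions, $z_0\leq K$ implies $S_tz_0\leq K$ for such $K$.

\begin{lemma}\label{lem:key}
Let $0<m\leq K$ and $0<\eta\leq1$. There is $T>0$ such that, if $z\leq K$ is a solution and $\overline z$ is a supersolution with $m\leq\overline z\leq K$, both defined for $t\geq0$, then
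\[
z(t)\leq\overline z(t)+\eta\qquad\text{for all }t\geq T.
\]
\end{lemma}

\begin{proof}
Put $k_1:=1+\eta/(2K)$ and $k_0:=k_1+K/m$. By \eqref{kpp}, periodicity and continuity,
\[
\omega:=\min\big\{kf(x,v)-f(x,kv)\ :\ x\in\R,\ m\leq v\leq K,\ k_1\leq k\leq k_0\big\}>0 .
\]
Let $L$ be a Lipschitz constant for $f(x,\cdot)$ on $[0,k_0K+1]$. Choose $\eps>0$, and then $\delta>0$, such that
\[
\eps\Big(1+\frac d\nu\Big)\leq\frac\eta2,\qquad \eps(d+L)\leq\frac\omega2,\qquad \delta K\leq\min\Big\{\frac\omega2,\frac{\eps\mu d}{\nu}\Big\}.
\]
Let $T:=(k_0-k_1)/\delta$ and, for $0\leq t\leq T$,
\[
Z=(Z_1,Z_2):=(k_0-\delta t)\,\overline z+\eps\Big(1+\frac d\nu,\ e^{-y}\Big).
\]
This is a supersolution, because
\begin{align*}
\partial_tZ_1-DZ_1''-\mu(Z_2|_{y=0}-Z_1)&\geq-\delta K+\eps\mu d/\nu\geq0,\\
\partial_tZ_2-d\Delta Z_2-f(x,Z_2)&\geq-\delta K+\omega-\eps(d+L)\geq0,\\
-d\,\partial_yZ_2|_{y=0}-\nu(Z_1-Z_2|_{y=0})&\geq\eps d-\eps d=0 .
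\end{align*}
Since $Z(0)\geq k_0m\geq K\geq z(0)$, Lemma \ref{lem:comp} gives
\[
z(T)\leq Z(T)\leq k_1\overline z(T)+\eta/2\leq\overline z(T)+\eta .
\]
The time $T$ does not depend on $z$ or $\overline z$. For $t>T$, we can thus apply the same argument starting from time $t-T$.
\end{proof}

\subsection{Persistence}

\begin{proof}[Proof of Theorem \ref{thm:char}, part 2]
By Theorem \ref{thm:sign} we have $\lambda_p<0$, so Lemma \ref{lem:sub} applies. Let $z=(u,v)$ be a solution with nonzero datum.

\emph{Step 1: lower bounds.} If $0<\theta(t)\leq s$ and $\theta'\leq\gamma\theta$, then $\theta(t)W$ is a subsolution for each $W$ of the family. This follows from Lemma \ref{lem:sub}(i), because $g(x,s)\,\theta w\leq f(x,\theta w)$ by \eqref{kpp}. Taking $\theta$ constant and using Lemma \ref{lem:sub}(ii), we obtain
\begin{equation}\label{low1}
S_tm\geq m_0\min\{m,s\}\qquad\text{for every constant }m>0\text{ and all }t\geq0 .
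\end{equation}

Next, $z(1)>0$ on $\Sigma$. Indeed, $\partial_tv-d\Delta v+Lv\geq0$ for some $L$, and $-d\,\partial_yv+\nu v\geq0$ on $\{y=0\}$. If $v(1)$ had a zero, the strong maximum principle and Hopf's lemma would give $v\equiv0$ for $t\leq1$. The boundary condition would then give $u\equiv0$ for $t\leq1$, and the datum would vanish. So $v(1)>0$, and the first equation of \eqref{S} rules out a zero of $u(1)$.

Given $W$, take $\theta(t):=s/(1+Ae^{-\gamma t})$, with $A>0$ so large that $\theta(0)W\leq z(1)$. Then $z(1+t)\geq\theta(t)W$ for all $t\geq0$, and $\theta(t)\to s$. By Lemma \ref{lem:sub}(ii), every compact subset of $\Sigma$ is covered by finitely many sets $\{W>m_0/2\}$. Hence, with $m_1:=sm_0/4$,
\begin{equation}\label{low2}
\text{on each compact subset of }\Sigma,\qquad z(t)\geq m_1\quad\text{for all large }t.
\end{equation}

\emph{Step 2: the steady state.} Let $z_*(t):=S_tm_1$. It is $\ell$-periodic in $x$, by uniqueness, and it stays between two positive constants, by \eqref{low1}. Apply Lemma \ref{lem:key} to $z_*$ and $z_*(\cdot+\tau)$, in both orders. This gives
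\[
\sup_{\tau\geq0}\|z_*(t+\tau)-z_*(t)\|_\infty\longrightarrow0\qquad\text{as }t\to+\infty .
\]
Thus $z_*(t)$ converges uniformly to a continuous pair $z_\infty$, which is periodic in $x$ and lies between two positive constants. By Lemma \ref{lem:comp}, uniform convergence of data implies pointwise convergence of solutions. Therefore
\[
S_tz_\infty=\lim_{\tau\to+\infty}S_tz_*(\tau)=\lim_{\tau\to+\infty}z_*(t+\tau)=z_\infty ,
\]
that is, $z_\infty$ is a stationary solution.

\emph{Step 3: convergence and uniqueness.} Fix $\eta\in(0,1]$. Lemma \ref{lem:key} with $\overline z=z_\infty$ gives $z(t)\leq z_\infty+\eta$ for large $t$.

For the lower bound, let $C$ be the constant of Lemma \ref{lem:comp} for a common bound of $z$ and $z_*$. Choose $T$ such that $z_*(T)\geq z_\infty-\eta$. The set $\{\eta e^{-CT}H\leq m_1\}$ is compact, so \eqref{low2} gives
\[
z_*(0)=m_1\leq z(t)+\eta e^{-CT}H\qquad\text{on all of }\Sigma,\text{ for large }t.
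\]
By Lemma \ref{lem:comp}, $z_\infty-\eta\leq z_*(T)\leq z(t+T)+\eta H$ for these $t$.

Altogether, $|z(t)-z_\infty|\leq2\eta H$ for all large $t$. So $z(t)\to z_\infty$ locally uniformly. In particular, every nonzero stationary solution equals $z_\infty$.
\end{proof}

\subsection{Extinction}

\begin{proof}[Proof of Theorem \ref{thm:char}, part 1]
By Theorem \ref{thm:sign} we have $\lambda_p\geq0$. Let $(U,V)$ be the pair of Lemma \ref{lem:super}, and let $\eta\in(0,1]$. Since $f(x,v)\leq a(x)v$, the pair $\eta(U,V)$ is a supersolution of \eqref{S}, and it lies between two positive constants. By Lemma \ref{lem:key}, every solution satisfies
\[
0\leq z(t)\leq\eta\,(U,V)+\eta\qquad\text{for all large }t.
\]
As $(U,V)$ is bounded and $\eta$ is arbitrary, $z(t)\to0$ uniformly.
\end{proof}

\end{document}
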